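\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cut}{\mathcal{C}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wu}{\mathbf{u}}
\newcommand{\wv}{\mathbf{v}}
\DeclareMathOperator{\Diam}{Diam}

\title{Intrinsic Diophantine Approximation on self-similar sets:\\ a short proof of Baker's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baker proved a Khintchine type theorem for approximation by the eventually periodic points of a self-similar set, in any dimension and with arbitrary overlaps. We give a short and elementary proof. It uses one inequality for the occurrence of two words in a random sequence, the Cauchy--Schwarz inequality, and the Borel--Cantelli lemma for independent events. The proof needs neither the entropy condition nor the monotonicity condition that Baker imposed for unequal contraction ratios, and so confirms his expectation that both are unnecessary.
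\end{abstract}

\section{Introduction}

Intrinsic Diophantine Approximation asks how closely the points of a set can be approached by rational points of the same set. In the middle third Cantor set, and in many other self-similar sets, the rational points are those with an eventually periodic coding. Such codings make sense for every iterated function system, and Baker \cite{Baker}, building on work of Tan, Wang, and Wu \cite{TWW}, proved a Khintchine type theorem for them. The purpose of this paper is to give a much shorter proof of Baker's theorem, which also strengthens it.

We first fix notation and state the result, Theorem \ref{main}. Section \ref{apps} describes its arithmetic context and gives one consequence. The whole proof is in Section \ref{proof}, which can be read directly after this introduction. Section \ref{mtp} records a consequence for Hausdorff measures.

\subsection{Background from Fractal Geometry}

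An iterated function system (IFS) is a family $\Phi=\{\phi_a\}_{a\in\A}$ of similarities of $\R^d$ with ratios $r_a\in(0,1)$, where $2\le\#\A<\infty$. It is equicontractive if the ratios are all equal. Its self-similar set $X$ is the unique non-empty compact solution of $X=\bigcup_a\phi_a(X)$, see \cite{Hut}. The coding map $\pi:\A^\N\to X$ is
$$\pi(\omega)=\lim_{n\to\infty}\phi_{\omega_1}\circ\cdots\circ\phi_{\omega_n}(0).$$
Throughout, $s=\dim_S(\Phi)>0$ denotes the similarity dimension, defined by $\sum_a r_a^s=1$. We put $p_a=r_a^s$, let $\m$ be the Bernoulli measure on $\A^\N$ with these weights, and let $\mu=\m\circ\pi^{-1}$.

For a word $\wa=a_1\ldots a_n$ we write
$$|\wa|=n,\qquad r_\wa=r_{a_1}\cdots r_{a_n},\qquad p_\wa=r_\wa^s,\qquad X_\wa=\phi_{a_1}\circ\cdots\circ\phi_{a_n}(X).$$
Empty products equal $1$. The set $X_\wa$ has diameter $r_\wa\Diam(X)$, and it contains $\pi(\omega)$ whenever $\omega$ begins with $\wa$.

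\subsection{Statement of Theorem \ref{main}}

For $\wa\in\A^n$ and $0\le l<n$, let
$$\xi_{\wa,l}=\pi\big(a_1\ldots a_l(a_{l+1}\ldots a_n)^\infty\big),$$
where the superscript $\infty$ denotes infinite repetition. To a function $\Psi:\bigcup_{n\ge1}\A^n\to[0,\infty)$ we attach the limsup set of open balls
$$W_\Phi(\Psi)=\bigcap_{N=1}^\infty\bigcup_{n=N}^\infty\bigcup_{\wa\in\A^n}\bigcup_{l=0}^{n-1}B\big(\xi_{\wa,l},\Psi(\wa)\big).$$

\begin{thm}\label{main}
Let $\Phi$ be any IFS and let $\Psi:\bigcup_{n\ge1}\A^n\to[0,\infty)$.
\begin{enumerate}
\item If $t\ge0$ and $\sum_{n=1}^\infty\sum_{\wa\in\A^n}n\,\Psi(\wa)^t<\infty$, then $\Haus^t(W_\Phi(\Psi))=0$.
\item Suppose that $\Psi(\wa)=\Diam(X_\wa)g(|\wa|)$, where $g:\N\to[0,\infty)$ is arbitrary. If
\begin{equation}\label{div}
\sum_{n=1}^\infty\sum_{\wa\in\A^n}n\,\big(\Diam(X_\wa)g(n)\big)^{\dim_S(\Phi)}=\infty,
\end{equation}
then $\mu(W_\Phi(\Psi))=1$.
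\end{enumerate}
\end{thm}

The following remarks compare the theorem and its proof with earlier work.

\begin{remark}
Theorem \ref{main} contains all three statements of \cite[Theorem 1.1]{Baker}. The convergence statements are the same. Baker obtains the conclusion of Statement 2 in two cases: when $\Phi$ is equicontractive, and when $g$ is non-increasing and
\begin{equation}\label{entropy}
-\sum_{a\in\A}p_a\log p_a<-2\log\sum_{a\in\A}p_a^2.
\end{equation}
In \cite[Remark 1.4]{Baker} he predicts that the last two assumptions can be dropped.
\end{remark}

\begin{remark}
The proofs in \cite{TWW} and \cite{Baker} first construct a large, well separated family of centres, by showing that many words have many distinct subwords of a fixed logarithmic length. They then estimate intersections by a case analysis inside each cylinder, and finish with a quasi-independent Borel--Cantelli lemma and a density lemma. When the ratios differ, words of equal length can have very different measures, and \cite{Baker} controls this with a large deviation estimate and \eqref{entropy}.

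We need none of these steps. We count the words of a prescribed \emph{measure} that appear in each of two disjoint blocks of a random sequence. Conditioning on either block bounds the correlations in terms of the positions in the other block. Together the two bounds give the estimate \eqref{key}, whose error term is summable, so there is no need to separate the centres.
\end{remark}

\begin{remark}
Several ingredients have earlier sources. Repetitions in a coding were used to produce rational approximations in \cite{BFR,FS}. Working in $\A^\N$, so that overlaps play no role, is the approach of \cite{Baker}. Cutting words at a prescribed size is a standard device of Fractal Geometry. Counting matches between independent sequences by their first two moments is classical in sequence matching, see Arratia and Waterman \cite{AW}.

Kirsebom, Kunde, Persson, and Todd \cite{KKPT}, following Zhao \cite{Zhao} and work of Gou\"ezel, Rousseau, and Stadlbauer, apply such a count to two separated stretches of one orbit, as we do. Their full measure results for one orbit cover a class of mixing interval maps, but lose logarithmic factors. For two independent orbits of the doubling map and decreasing radii, they obtain the sharp divergence condition.
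\end{remark}

\noindent\textbf{Notation.} We regard $\omega\in\A^\N$ as a random sequence with law $\m$, and write $\E$ for expectation. A word $\wu$ \emph{occurs at} $i\ge0$ if $\omega_{i+1}\ldots\omega_{i+|\wu|}=\wu$. This event has probability $p_\wu$. We set $\alpha=\min_a p_a>0$ and $\theta=\max_a p_a<1$.

\section{Applications to intrinsic Diophantine Approximation}\label{apps}

\subsection{Background}

Mahler \cite{Mah} raised the problem of approximating points of the middle third Cantor set by its own rationals. Levesley, Salp, and Velani \cite{LSV} settled the metric theory for denominators that are powers of $3$, and Broderick, Fishman, and Reich \cite{BFR} proved a Dirichlet type theorem. Fishman and Simmons \cite{FS} measured a rational by the unreduced denominator coming from its coding, and proved a Khintchine type theorem with a gap between the convergence and divergence conditions. Tan, Wang, and Wu \cite{TWW} closed this gap for the Cantor set, and Baker \cite{Baker} extended their result to more general systems. Daviaud \cite{Dav} has since computed the Hausdorff dimension of the corresponding limsup sets on the line.

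\subsection{Applications}

Suppose that $\phi_a(x)=(x+z_a)/q_a$, with $z_a\in\mathbb{Z}^d$ and integers $q_a\ge2$, and that $X$ is not a single point. Summing a geometric series shows that $\xi_{\wa,l}$ is a rational vector which can be written with denominator
$$q_{a_1}\cdots q_{a_l}\,(q_{a_{l+1}}\cdots q_{a_n}-1).$$
The intrinsic denominator $q_{int}(\xi)$ of such a point $\xi$ is the least of these numbers over all representations $\xi=\xi_{\wa,l}$. The next statement requires neither a separation condition nor \eqref{entropy}.

\begin{cor}
Let $\Phi$ be as above, and let $\psi:\N\to[0,\infty)$ be non-increasing with $\sum_{q\ge1}\frac{\log q}{q}\psi(q)^s=\infty$. Then for $\mu$-almost every $x$ there are infinitely many $\xi\in X\cap\mathbb{Q}^d$ with
$$\|x-\xi\|<\frac{\psi(q_{int}(\xi))}{q_{int}(\xi)}.$$
\end{cor}

\begin{proof}
Put $Q=\max_a q_a$ and $g(n)=\psi(Q^n)/\Diam(X)$. Grouping the terms with $Q^n\le q<Q^{n+1}$ shows that $\sum_n n\psi(Q^n)^s=\infty$, which is \eqref{div}. So $\mu(W_\Phi(\Psi))=1$ for $\Psi(\wa)=\Diam(X_\wa)g(|\wa|)$. If $\wa\in\A^n$ and $\xi=\xi_{\wa,l}$, then $q_{int}(\xi)\le q_{a_1}\cdots q_{a_n}\le Q^n$, and hence
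$$\Psi(\wa)=\frac{\psi(Q^n)}{q_{a_1}\cdots q_{a_n}}\le\frac{\psi(q_{int}(\xi))}{q_{int}(\xi)}.$$
These radii tend to zero, so each $x\in W_\Phi(\Psi)\setminus\mathbb{Q}^d$ has infinitely many distinct approximants.

It remains to see that $\mu$ has no atoms. Otherwise its heaviest atoms form a finite non-empty set $F$, and the identity $\mu=\sum_a p_a\,\mu\circ\phi_a^{-1}$ gives $\phi_a^{-1}(F)\subseteq F$ for all $a$. Since $\phi_a^{-1}$ expands distances, $F$ is one point fixed by every $\phi_a$. Then $X=F$, which we have excluded.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Statement 1 is the usual covering argument. Let $t>0$. For every $N$, the balls $B(\xi_{\wa,l},\Psi(\wa))$ with $|\wa|\ge N$ cover $W_\Phi(\Psi)$. The sum of the $t$-th powers of their diameters is at most $2^t\sum_{n\ge N}\sum_{\wa\in\A^n}n\Psi(\wa)^t$, which tends to zero as $N\to\infty$. Hence $\Haus^t(W_\Phi(\Psi))=0$. If $t=0$, convergence forces all but finitely many radii to vanish, and $W_\Phi(\Psi)$ is empty.

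\subsection{Technical preliminaries}

\begin{lemma}\label{twowords}
For all words $\wu,\wv$ and all $i,j\ge0$,
$$\m(\wu\text{ occurs at }i\text{ and }\wv\text{ occurs at }j)\le p_\wu p_\wv+(p_\wu+p_\wv)\,\theta^{|i-j|}.$$
\end{lemma}

\begin{proof}
By symmetry assume $i\le j$. If $i+|\wu|\le j$, the two occurrences are independent and the probability is $p_\wu p_\wv$. Otherwise the event prescribes the $j-i$ letters $\omega_{i+1},\ldots,\omega_j$ and requires $\wv$ to follow them, so its probability is at most $\theta^{j-i}p_\wv$.
\end{proof}

For $\delta\in[0,1]$, let $\Cut(\delta)$ be the set of words whose measure first drops below $\delta$ at their last letter:
$$\Cut(\delta)=\{u_1\ldots u_k:\ k\ge1,\ \ p_{u_1\ldots u_k}<\delta\le p_{u_1\ldots u_{k-1}}\}.$$
If $\delta>0$, then at each position of each sequence exactly one word of $\Cut(\delta)$ occurs. Every $\wu\in\Cut(\delta)$ satisfies
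\begin{equation}\label{cut}
\alpha\delta\le p_\wu<\delta\qquad\text{and}\qquad\delta\le\theta^{|\wu|-1}.
\end{equation}

\begin{prop}\label{repeat}
Let $\delta_n\in[0,1]$ satisfy $\sum_n n\delta_n=\infty$. For $0\le l<n$, let $E_{l,n}$ be the event that some word of $\Cut(\delta_n)$ occurs both at $l$ and at $n$. Then almost surely there are infinitely many $n$ such that $E_{l,n}$ holds for some $l<n$.
\end{prop}

\begin{proof}
Let $N$ run over the powers of two, and define
$$I_N=\{(l,n):\ N\le l<2N,\ \ 3N\le n<6N,\ \ \delta_n>\theta^N\},$$
$$S_N=\sum_{(l,n)\in I_N}\delta_n,\qquad Z_N=\sum_{(l,n)\in I_N}\mathbf{1}_{E_{l,n}}.$$
We have
$$S_N\ge N\sum_{3N\le n<6N}(\delta_n-\theta^N)\ge\frac16\sum_{3N\le n<6N}n\delta_n-3N^2\theta^N.$$
The intervals $[3N,6N)$ partition $[3,\infty)$, so $\sum_N S_N=\infty$.

\medskip
\noindent\textbf{The moments of $Z_N$.} Let $(l,n)\in I_N$. By \eqref{cut}, the words of $\Cut(\delta_n)$ have length at most $N$. So an occurrence of such a word at $l$ lies inside the block $L$ below, and an occurrence at $n$ lies inside the block $R$:
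$$L=\omega_{N+1}\ldots\omega_{3N},\qquad R=\omega_{3N+1}\ldots\omega_{7N}.$$
These two blocks are independent.

Condition on $R$. This fixes the word $\wu\in\Cut(\delta_n)$ occurring at $n$, and $E_{l,n}$ becomes the event that $\wu$ occurs at $l$. That event depends only on $L$, so it has conditional probability $p_\wu\ge\alpha\delta_n$. Averaging over $R$ and summing over $I_N$ gives
\begin{equation}\label{first}
\E(Z_N)\ge\alpha S_N.
\end{equation}

Now take a second pair $(l',n')\in I_N$, possibly equal to the first. The block $R$ also fixes the word $\wv\in\Cut(\delta_{n'})$ occurring at $n'$, and $E_{l,n}\cap E_{l',n'}$ becomes the event that $\wu$ occurs at $l$ and $\wv$ occurs at $l'$. Since $p_\wu<\delta_n$ and $p_\wv<\delta_{n'}$ whatever the value of $R$, Lemma \ref{twowords} gives
$$\m(E_{l,n}\cap E_{l',n'})\le\delta_n\delta_{n'}+(\delta_n+\delta_{n'})\,\theta^{|l-l'|}.$$
Conditioning on $L$ instead fixes the words of $\Cut(\delta_n)$ and $\Cut(\delta_{n'})$ occurring at $l$ and $l'$, which must then occur at $n$ and $n'$. This gives the same bound with $\theta^{|n-n'|}$ in place of $\theta^{|l-l'|}$. The smaller of these two powers is at most their geometric mean, so
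\begin{equation}\label{key}
\m(E_{l,n}\cap E_{l',n'})\le\delta_n\delta_{n'}+(\delta_n+\delta_{n'})\,\theta^{|l-l'|/2}\,\theta^{|n-n'|/2}.
\end{equation}
Summing over both pairs, and using the symmetry between them, we obtain
\begin{equation}\label{second}
\E(Z_N^2)\le S_N^2+KS_N,\qquad\text{where}\quad K=2\Big(\sum_{j\in\mathbb{Z}}\theta^{|j|/2}\Big)^2<\infty.
\end{equation}

\medskip
\noindent\textbf{Conclusion.} If $S_N>0$, then the Cauchy--Schwarz inequality, \eqref{first} and \eqref{second} give
$$\m(Z_N>0)\ge\frac{\E(Z_N)^2}{\E(Z_N^2)}\ge\frac{\alpha^2S_N}{S_N+K}\ge\frac{\alpha^2}{1+K}\min\{S_N,1\}.$$
Hence $\sum_N\m(Z_N>0)=\infty$. For some $c\in\{1,2,4\}$ this series still diverges when $N$ is restricted to $c,8c,8^2c,\ldots$. Along that sequence the events $\{Z_N>0\}$ are independent, because $Z_N$ depends only on $\omega_{N+1}\ldots\omega_{7N}$. By the second Borel--Cantelli lemma, almost surely infinitely many of them hold. Finally, $Z_N>0$ implies that $E_{l,n}$ holds for some $n\ge3N$ and $l<n$.
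\end{proof}

\subsection{Proof of Statement 2 from Theorem \ref{main}}

Since $\sum_{\wa\in\A^n}\Diam(X_\wa)^s=\Diam(X)^s$, condition \eqref{div} says that $\Diam(X)>0$ and $\sum_n ng(n)^s=\infty$. Therefore Proposition \ref{repeat} applies with $\delta_n=\min\{g(n)^s,1\}$.

Suppose that $\omega\in E_{l,n}$. Let $\wu\in\Cut(\delta_n)$ be the word occurring at $l$ and at $n$, and put $\wa=\omega_1\ldots\omega_n$. As $\omega_{l+i}=\omega_{n+i}$ for $1\le i\le|\wu|$, the word $\omega_{l+1}\ldots\omega_{n+|\wu|}$ has period $n-l$. So both $\omega$ and $a_1\ldots a_l(a_{l+1}\ldots a_n)^\infty$ begin with $\wa\wu$. Moreover $r_\wu^s=p_\wu<\delta_n\le g(n)^s$. It follows that
$$\|\pi(\omega)-\xi_{\wa,l}\|\le\Diam(X_{\wa\wu})=\Diam(X_\wa)\,r_\wu<\Diam(X_\wa)g(n)=\Psi(\wa).$$
By Proposition \ref{repeat}, for $\m$-almost every $\omega$ this happens for infinitely many $n$, and then $\pi(\omega)\in W_\Phi(\Psi)$. Thus $\mu(W_\Phi(\Psi))=1$. \qed

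\section{Applications of the mass transference principle}\label{mtp}

As in \cite[Section 4]{Baker}, the full measure statement yields a statement about Hausdorff measures. We use the following special case of the mass transference principle of Beresnevich and Velani \cite[Theorem 3]{BV}.

\begin{thm}\label{BVthm}
Let $X\subset\R^d$ be compact, and suppose that $r^{-s}\Haus^s(X\cap B(x,r))$ is bounded above and below by positive constants for $x\in X$ and small $r>0$. Let $x_i\in X$, and let $\rho_i>0$ tend to zero. If $\Haus^s$-almost every point of $X$ lies in $\limsup_i B(x_i,\rho_i)$, then for every $t\ge1$,
$$\Haus^{s/t}\Big(X\cap\limsup_{i\to\infty}B(x_i,\rho_i^t)\Big)=\Haus^{s/t}(X).$$
\end{thm}

The open set condition asks for a non-empty bounded open set $O$ whose images $\phi_a(O)$ are pairwise disjoint subsets of $O$. Under this condition $X$ has the regularity required in Theorem \ref{BVthm}, and $\mu$ is the normalised restriction of $\Haus^s$ to $X$, see \cite{Hut}. We obtain \cite[Theorem 4.2]{Baker} without its entropy and monotonicity assumptions.

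\begin{cor}
Suppose that $\Phi$ satisfies the open set condition, and let $\Psi(\wa)=\Diam(X_\wa)g(|\wa|)$, where $g$ satisfies \eqref{div}. Then $\Haus^{s/t}(X\cap W_\Phi(\Psi^t))=\Haus^{s/t}(X)$ for every $t\ge1$.
\end{cor}

\begin{proof}
Replacing $g$ by $\min\{g,1\}$ preserves \eqref{div} and can only shrink $W_\Phi(\Psi^t)$, so we may assume that the radii tend to zero. By Theorem \ref{main}, the non-empty balls $B(\xi_{\wa,l},\Psi(\wa))$ then satisfy the hypothesis of Theorem \ref{BVthm}.
\end{proof}

\end{document}
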